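\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,thmtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{cleveref}

\numberwithin{equation}{section}
\newtheorem*{introthm*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
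\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}

\begin{document}

\title{Symbolic Rees Algebras and Cox Rings of Kontsevich Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kontsevich space $\Mbar_{0,0}(\PP^r,d)$ compactifies the space of rational curves of degree $d$ in projective space. Chen and Coskun asked whether it is a Mori dream space when $r=d$, and the answer is known to be affirmative for $d\leq4$. We prove that its Cox ring is not finitely generated for any $d\geq12$ and $r\geq1$, and we extend this to Grassmannians and other homogeneous targets. The proof passes from the Cox ring to a symbolic Rees algebra, simplifies that algebra by inverting a product of resultants, and finds a weight semigroup whose cone is not closed.
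\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s: intro}

Let $r$ and $d$ be positive integers. A morphism $\PP^1\to\PP^r$ of degree $d$ over $\CC$ is given by $r+1$ binary forms
\[
f_j=\sum_{i=0}^d c_{ji}\,x^iy^{d-i},\qquad 0\leq j\leq r,
\]
hence by an $(r+1)\times(d+1)$ matrix. Changes of coordinates on the target and on the source give an action of $\GL_{r+1}\times\SL_2$ on these matrices. The Kontsevich space $\Mbar_{0,0}(\PP^r,d)$ compactifies the set of such morphisms, taken up to reparametrization, by allowing the source to break into a tree of rational curves. Our subject is the finite generation of its Cox ring, that is, the question whether it is a \emph{Mori dream space} in the sense of Hu and Keel \cite{HK00}.

Coskun, Harris, and Starr determined the effective cone of $\Mbar_{0,0}(\PP^r,d)$ for $r\geq d$ and found it to be simplicial \cite{CHS08}. They also described its nef cone in terms of symmetric divisors on the space $\Mbar_{0,d}$ of pointed rational curves \cite{CHS09}. Chen carried out Mori's program for twisted cubics \cite{Che08}, and Chen and Coskun then asked whether $\Mbar_{0,0}(\PP^d,d)$ is a Mori dream space \cite[Question~3.21]{CC11}. The strongest result on this question that we know of is a recent theorem of Massarenti, who shows that $\Mbar_{0,0}(\PP^r,4)$ is of Fano type for every $r$ and thereby gives a positive answer for all $d\leq4$ \cite{Mas26}. We show that the answer is negative for all $d\geq12$.

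For the spaces $\Mbar_{0,n}$ the corresponding question has been settled. Castravet and Tevelev found the first counterexamples \cite{CT15}. After several improvements, Mullane treated all $n\geq8$ \cite{Mul25} and Braun the last case $n=7$ \cite{Bra26}. These results do not transfer directly to Kontsevich spaces. The $d$ points in which a curve meets a hyperplane are unordered, so the boundary divisors of a Kontsevich space record only how many points lie on each side of a node. Moreover, when $r\geq d$ the effective cone is polyhedral and offers no obstruction.

Our method has parallels in the work of Bisui and Seceleanu \cite{BS26}, who prove that the generalized symbolic Rees algebras of ideals invariant under all row and column operations on a generic matrix are Noetherian. Their proof has two steps. They invert a sequence of pivots, which turns the problem into a simpler one on a smaller matrix \cite[Theorem~3.16]{BS26}. They then record the weights of the highest-weight vectors, which are products of principal minors, in a semigroup and apply Gordan's lemma \cite[Theorem~5.1]{BS26}. We also invert an element and study a weight semigroup, with products of resultants in place of products of minors. Like the latter, these functions are invariant under a maximal unipotent group of row operations, and their valuations are given by a closed formula (\Cref{lem: zeta}). Inverting one of them removes all but $21$ of the valuations that define our algebra. Since our rings are not multiplicity free, the weight semigroup gives only a necessary condition for finite generation, and we show that this condition fails.

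The results of \Cref{thm: targets} and \Cref{cor: Rees} can be summarized as follows.

\begin{introthm*}
Let $d\geq12$.
\begin{enumerate}
\item For every $r\geq1$ the Cox ring of $\Mbar_{0,0}(\PP^r,d)$ is not finitely generated. In particular, $\Mbar_{0,0}(\PP^d,d)$ is not a Mori dream space.
\item More generally, if $Z\subseteq\PP^N$ is a rational homogeneous variety and $L\subseteq Z$ is a line, then $\Mbar_{0,s}(Z,d[L])$ is not a Mori dream space for any $s\geq0$.
\item Let $S=\CC[c_{ji}]$ be the coordinate ring of the $2\times(d+1)$ matrices, and let $v_k$ be the monomial valuation with $v_k(c_{ji})=\max\{k-i,0\}$. The $\GL_2\times\SL_2$-invariant ideals
\[
\fa_b=\{F\in S:\ v_k(gF)\geq b_k\text{ for all }g\in\SL_2\text{ and }2\leq k\leq d/2\}
\]
have a non-Noetherian Rees algebra $\bigoplus_{b\geq0}\fa_bT^b$.
\end{enumerate}
\end{introthm*}

Part (2) covers all Grassmannians and all smooth quadrics of dimension at least three. Part (3) contrasts with \cite[Theorem~5.1]{BS26}, where the full linear group acts on the columns. We do not decide the degrees $5\leq d\leq11$.

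The geometric input is a complete curve in $\Mbar_{0,8}$ on which a specific combination of boundary divisors has degree zero and infinite order (\Cref{thm: curve}). The curve parametrizes differentials with prescribed residues. The idea that such curves obstruct finite generation on $\Mbar_{0,8}$ is due to Mullane \cite{Mul25}, and residue maps were studied earlier by Gendron and Tahar \cite{GT22}. Since we need to control one particular divisor, we give an independent proof. Two further ideas are borrowed. The use of a line bundle of degree zero and infinite order to defeat finite generation goes back to Rees and Zariski \cite{Ree58,Zar62}. The device of grouping points into blocks of unequal sizes, so that symmetric divisors restrict to nonsymmetric ones, was used for nef cones by Fedorchuk and Mellit \cite{FM25}.

\Cref{s: prelim} collects general facts on graded algebras, Cox rings, and moduli spaces. In \Cref{s: pencils} we attach a symbolic Rees algebra to pairs of binary forms and compute its localization at a pivot. \Cref{s: weights} analyzes the resulting weight semigroup and contains the proofs of the main results. The curve in $\Mbar_{0,8}$ is constructed in the appendix.

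\section{Preliminaries}\label{s: prelim}

All varieties and algebras are over $\CC$. We write $[n]=\{1,\ldots,n\}$. For a vector $a=(a_1,\ldots,a_n)$ and $J\subseteq[n]$ we set $a(J)=\sum_{i\in J}a_i$.

\subsection{Graded algebras and weight semigroups}

\begin{definition}
Let $R$ be a $\ZZ^s$-graded algebra and $\fp\subset R$ a homogeneous prime ideal. The \emph{weight semigroup} of this pair is
\[
W(R,\fp)=\{b\in\ZZ^s:\ R_b\not\subseteq\fp\}.
\]
\end{definition}

\begin{lemma}\label{lem: graded}
Let $R$ be a finitely generated $\ZZ^s$-graded algebra.
\begin{enumerate}
\item For every subgroup $L\subseteq\ZZ^s$, the algebra $\bigoplus_{b\in L}R_b$ is finitely generated.
\item If $b\in\ZZ^s$ lies in the closure of the real cone spanned by $W(R,\fp)$, then some positive multiple of $b$ lies in $W(R,\fp)$.
\item If $R'\supseteq R$ is integral over $R$ and is contained in a finitely generated field extension of $\CC$, then $R'$ is finitely generated.
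\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many homogeneous generators of $R$. By Gordan's lemma, the monomials in these generators whose degree lies in $L$ form a finitely generated semigroup. This gives (1). Since $\fp$ is prime, $W(R,\fp)$ is generated by the degrees of those generators that do not belong to $\fp$. Its cone is therefore rational polyhedral, hence closed, and (2) follows. In (3) the field $\Frac(R')$ is a finite extension of $\Frac(R)$. The integral closure of $R$ in it is a finite $R$-module by Noether's theorem, and so is the submodule $R'$.
\end{proof}

\subsection{Symbolic Rees algebras and pivots}

\begin{definition}\label{def: Rees}
Let $B$ be a domain and let $(v_\lambda)_{\lambda\in\Lambda}$ be a finite family of $\ZZ$-valued valuations of $\Frac(B)$ that are trivial on $\CC$. Suppose that each $\lambda$ has been assigned a \emph{type} $k(\lambda)$ in a finite set $K$. The \emph{symbolic Rees algebra} of this family is
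\[
\cR(B,\Lambda)=\bigoplus_{b\in\ZZ^K}\{F\in B:\ v_\lambda(F)\geq b_{k(\lambda)}\text{ for all }\lambda\in\Lambda\}\,T^b
\ \subseteq\ B[T_k^{\pm1}:k\in K].
\]
\end{definition}

For instance, if $B$ is a polynomial ring and the $v_\lambda$ are the orders of vanishing along the minimal primes of a radical ideal, all of the same type, then $\cR(B,\Lambda)$ is the extended symbolic Rees algebra of that ideal. The next lemma shows that inverting a homogeneous element, which we call a \emph{pivot}, discards every condition that the pivot satisfies strictly.

\begin{lemma}\label{lem: pivot}
Let $0\neq\Phi T^{b^*}\in\cR(B,\Lambda)$ and set $\Lambda_0=\{\lambda\in\Lambda: v_\lambda(\Phi)=b^*_{k(\lambda)}\}$. Then, keeping the same set of types,
\[
\cR(B,\Lambda)\bigl[(\Phi T^{b^*})^{-1}\bigr]=\cR(B[\Phi^{-1}],\Lambda_0).
\]
\end{lemma}

\begin{proof}
The right-hand side contains $\cR(B,\Lambda)$ and $\Phi^{-1}T^{-b^*}$. Conversely, let $FT^b$ belong to the right-hand side. For $N\gg0$ we have $F\Phi^N\in B$. The inequality $v_\lambda(F\Phi^N)\geq b_{k(\lambda)}+Nb^*_{k(\lambda)}$ holds for all $N$ if $\lambda\in\Lambda_0$, and for $N\gg0$ otherwise. Hence $FT^b(\Phi T^{b^*})^N\in\cR(B,\Lambda)$ for $N\gg0$.
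\end{proof}

\subsection{Cox rings}

A normal $\QQ$-factorial projective variety $V$ is a \emph{Mori dream space} if its class group $\Cl(V)$ and its Cox ring $\Cox(V)=\bigoplus_{[D]\in\Cl(V)}H^0(V,D)$ are finitely generated; see \cite{HK00,ADHL15}. It is convenient to have a version of this property for varieties that need not be complete.

\begin{definition}
For Weil divisors $D_1,\ldots,D_s$ on a normal variety $V$, set
\[
\cS(V;D_1,\ldots,D_s)=\bigoplus_{m\in\ZZ^s}H^0\Bigl(V,\sum_i m_iD_i\Bigr)T^m\subseteq\CC(V)[T_1^{\pm1},\ldots,T_s^{\pm1}].
\]
We say that $V$ has \emph{property} (FG) if all of these algebras are finitely generated.
\end{definition}

\begin{lemma}\label{lem: FG}
Let $V$ and $V'$ be normal $\QQ$-factorial varieties.
\begin{enumerate}
\item If $V$ is a Mori dream space, then $V$ has property \textup{(FG)}.
\item If $V$ has property \textup{(FG)}, then so does every nonempty open subset of $V$.
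\item Let $q\colon V\to V'$ be a morphism that admits a section, or that is surjective with $q_*\cO_V=\cO_{V'}$. If $V$ has property \textup{(FG)}, then so does $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \Cref{lem: graded}~(1) we may enlarge the list $D_1,\ldots,D_s$ until it generates $\Cl(V)$. There is then a surjection $\cS(V;D_1,\ldots,D_s)\to\Cox(V)$ that maps each graded piece isomorphically onto a graded piece. For $m$ in the kernel of $\ZZ^s\to\Cl(V)$, the piece of degree $m$ is spanned by a unit. Take these units and their inverses for $m$ in a basis of the kernel. Together with lifts of homogeneous generators of $\Cox(V)$, they generate $\cS(V;D_1,\ldots,D_s)$.

(2) Let $V^\circ\subseteq V$ be open and let $E_1,\ldots,E_t$ be the divisorial components of its complement. For divisors $D_i$ on $V^\circ$ with closures $\overline D_i$, the algebra $\cS(V^\circ;D_1,\ldots,D_s)$ is the image of $\cS(V;\overline D_1,\ldots,\overline D_s,E_1,\ldots,E_t)$ under the map that sets the last $t$ variables equal to $1$.

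(3) By \Cref{lem: graded}~(3) it is enough to consider Cartier divisors $D_i$ on $V'$. In the first case, pullback along the section maps $\cS(V;q^*D_1,\ldots,q^*D_s)$ onto $\cS(V';D_1,\ldots,D_s)$. In the second case these two algebras are equal.
\end{proof}

\subsection{Stable maps and pointed rational curves}\label{ss: moduli}

Let $Z$ be a rational homogeneous variety. When it is nonempty, the coarse moduli space $\Mbar_{0,s}(Z,\beta)$ of stable maps is an irreducible projective variety with finite quotient singularities \cite{FP97,KP01}. In particular it is normal and $\QQ$-factorial. The boundary of $\Mbar_{0,0}(\PP^1,d)$ is the union of prime divisors $\Delta_k$ with $1\leq k\leq d/2$. A general point of $\Delta_k$ is a map whose source has two components, of degrees $k$ and $d-k$.

We use the following standard facts about the smooth projective variety $\Mbar_{0,n}$; see \cite{Kee92}. The complement of the affine open set $M_{0,n}$ is the union of the divisors $\delta_J=\delta_{[n]\setminus J}$ with $2\leq|J|\leq n-2$. Two of these divisors meet only if one part of the first partition is contained in one part of the second. The points of $\delta_J$ that lie on no other boundary divisor form the affine variety $M_{0,|J|+1}\times M_{0,n-|J|+1}$. Finally, consider the map $\Mbar_{0,n}\to\Mbar_{0,4}=\PP^1$ that remembers four of the markings. The sum of the three boundary points pulls back to the sum of those $\delta_J$ for which $J$ contains exactly two of the four markings.

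\section{The Symbolic Rees Algebra of a Pair of Binary Forms}\label{s: pencils}

In this section the target is $\PP^1$. We fix $d\geq4$ and set
\[
X=\Mbar_{0,0}(\PP^1,d),\qquad K=\{2,\ldots,\lfloor d/2\rfloor\}.
\]

\subsection{Boundary divisors as valuations}

Let $S=\CC[c_{ji}:0\leq j\leq1,\ 0\leq i\leq d]$ be the ring of polynomials in the coefficients of $f_0$ and $f_1$, and let $\Res\in S$ be their resultant. The group $\SL_2\times\CC^*$ acts with finite stabilizers on the affine variety $\{\Res\neq0\}$, where $\CC^*$ scales the pair $(f_0,f_1)$. The quotient is the open set $X_0\subset X$ of maps with smooth source. Thus $X_0$ is affine, and
\[
\cO(X_0)=S[\Res^{-1}]^{\SL_2\times\CC^*}.
\]
For $k\in K$, let $v_k$ be the monomial valuation of $S$ with $v_k(c_{ji})=\max\{k-i,0\}$. We shall also need the roots of $f_0$.

\begin{notation}\label{not: A}
For $p\in[d]$ let $\ell_p=\alpha_px+\beta_py$ be a generic linear form, and set
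\[
A=\CC[\alpha_p,\beta_p,c_{1i}:\ p\in[d],\ 0\leq i\leq d].
\]
We regard $S$ as a subring of $A$ by means of $f_0=\ell_1\cdots\ell_d$. Define the $\SL_2$-invariants
\[
[pq]=\alpha_p\beta_q-\alpha_q\beta_p=\ell_q(-\beta_p,\alpha_p),\qquad \phi_p=f_1(-\beta_p,\alpha_p),
\]
so that $\Res=\pm\phi_1\cdots\phi_d$. An element $t\in(\CC^*)^d$ acts by $\ell_p\mapsto t_p\ell_p$ and $f_1\mapsto t_1\cdots t_df_1$. Set
\[
G=\SL_2\times(\CC^*)^d,\qquad B=A[\Res^{-1}]^G.
\]
For $I\subset[d]$ with $k=|I|\in K$, let $v_I$ be the monomial valuation of $A$ for which $\beta_p$ has weight $1$ if $p\in I$, the variable $c_{1i}$ has weight $\max\{k-i,0\}$, and all other variables have weight $0$. We give $v_I$ the type $|I|$ and denote the symbolic Rees algebra of this family by
\begin{equation}\label{eq: R}
\cR=\bigoplus_{b\in\ZZ^K}\{F\in B:\ v_I(F)\geq b_{|I|}\text{ whenever }|I|\in K\}\,T^b.
\end{equation}
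\end{notation}

Inspection of the monomials of $[pq]$ and $\phi_p$ gives
\begin{equation}\label{eq: basic values}
v_I([pq])=\begin{cases}1&\text{if }p,q\in I,\\0&\text{otherwise,}\end{cases}
\qquad
v_I(\phi_p)=\begin{cases}|I|&\text{if }p\in I,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem: valuations}
Let $k\in K$.
\begin{enumerate}
\item If $|I|=k$, then $v_I$ restricts to $v_k$ on $S$.
\item There is a positive integer $e_k$ such that $v_k$ restricts to $e_k\ord_{\Delta_k}$ on $\CC(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\prod_{p\in I}\ell_p=\sum g_ix^iy^{k-i}$ and $\prod_{p\notin I}\ell_p=\sum g_i'x^iy^{d-k-i}$. The elements $g_i,g_i'$ are algebraically independent and homogeneous for $v_I$, with $g_i$ of weight $k-i$ and $g_i'$ of weight $0$. Hence the initial form of $c_{0i}$ is $g_ig_0'$ for $i\leq k$ and $g_kg'_{i-k}$ for $i\geq k$. These initial forms have weight $\max\{k-i,0\}$ and are algebraically independent over $\CC[c_{10},\ldots,c_{1d}]$, which proves the claim.

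(2) Replace $c_{ji}$ by $\epsilon^{\max\{k-i,0\}}c_{ji}$. This defines a map to $\PP^1$ over the field $\kappa((\epsilon))$, where $\kappa=\Frac(S)$, and $v_k$ becomes the $\epsilon$-adic order. Blow up the point $x=\epsilon=0$ of $\PP^1\times\Spec\kappa[[\epsilon]]$, and remove $k$ times the exceptional curve from both forms. On the exceptional curve, with $x=\epsilon x'$, and on the other component of the special fiber, the resulting sections are
\[
\sum_{i\leq k}c_{ji}\,x'^{\,i}y^{k-i}\qquad\text{and}\qquad\sum_{i\geq k}c_{ji}\,x^{i-k}y^{d-i}\qquad(j=0,1).
\]
They have no common zeros. They define generic maps of degrees $k$ and $d-k$, subject only to taking the same value $(c_{0k}:c_{1k})$ at the node. So the stable limit is the generic point of $\Delta_k$, and the restriction of $v_k$ to $\CC(X)$ dominates the discrete valuation ring $\cO_{X,\Delta_k}$.
\end{proof}

\begin{lemma}\label{lem: Cox to Rees}
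The symmetric group $\fS_d$ acts on $\cR$ by permuting the forms $\ell_p$, and
\begin{equation}\label{eq: symmetric part}
\cR^{\fS_d}=\bigoplus_{b\in\ZZ^K}\{F\in\cO(X_0):\ v_k(F)\geq b_k\text{ for all }k\in K\}\,T^b.
\end{equation}
If $X$ has property \textup{(FG)}, then $\cR$ is finitely generated.
\end{lemma}

\begin{proof}
The group $\fS_d$ permutes the valuations $v_I$ of each type. By the fundamental theorem on symmetric functions, $S$ is the subring of $A$ fixed by $\fS_d$ and by the torus $\{t:t_1\cdots t_d=1\}$. Hence $B^{\fS_d}=\cO(X_0)$, and \eqref{eq: symmetric part} follows from \Cref{lem: valuations}~(1).

By \Cref{lem: valuations}~(2), the part of \eqref{eq: symmetric part} in which each $b_k$ is divisible by $e_k$ is isomorphic to $\cS(X\setminus\Delta_1;\Delta_2,\ldots,\Delta_{\lfloor d/2\rfloor})$. If $X$ has property (FG), this subalgebra is finitely generated by \Cref{lem: FG}~(2). Since $\cR$ is integral over it, \Cref{lem: graded}~(3) applies.
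\end{proof}

\subsection{Products of resultants}

We now construct elements of $B$ whose values under all the $v_I$ can be written down.

\begin{notation}\label{not: blocks}
Fix a partition $[d]=P_1\sqcup\cdots\sqcup P_n$ into $n\geq4$ nonempty \emph{blocks}. Set $a_i=|P_i|$ and $c=(a_1\cdots a_n)^2$, and write $P_J=\bigcup_{i\in J}P_i$ for $J\subseteq[n]$. For $i\neq j$ define
\[
R_{ij}=\prod_{p\in P_i,\ q\in P_j}[pq],\qquad
N_i=\frac{\prod_{p\in P_i}\phi_p}{\prod_{j\neq i}R_{ij}},\qquad
\zeta_{ij}=R_{ij}^{\,2c/(a_ia_j)}\,N_i^{-c/a_i^2}\,N_j^{-c/a_j^2}.
\]
\end{notation}

Up to sign, $R_{ij}$ is the resultant of two factors of $f_0$, and the numerator of $N_i$ is the resultant of a factor of $f_0$ with $f_1$. None of these functions changes when a multiple of $f_0$ is added to $f_1$.

\begin{lemma}\label{lem: zeta}
Each $\zeta_{ij}$ belongs to $B$. If $|I|\in K$ and $\tau_i=|I\cap P_i|/a_i$, then
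\[
v_I(\zeta_{ij})=-c\,(\tau_i-\tau_j)^2.
\]
\end{lemma}

\begin{proof}
The only factors in the denominator of $\zeta_{ij}$ are the $\phi_p$, so $\zeta_{ij}$ is an $\SL_2$-invariant element of $A[\Res^{-1}]$. For $t\in(\CC^*)^d$ put $\chi_i=\prod_{p\in P_i}t_p$. Then $t$ multiplies $R_{ij}$ by $\chi_i^{a_j}\chi_j^{a_i}$, and it multiplies $\prod_{p\in P_i}\phi_p$ by $\chi_i^d(\chi_1\cdots\chi_n)^{a_i}$. It therefore multiplies $N_i$ by $\chi_i^{2a_i}$ and fixes $\zeta_{ij}$.

Put $k=|I|$ and $k_i=|I\cap P_i|$. By \eqref{eq: basic values} we have $v_I(R_{ij})=k_ik_j$ and $v_I(N_i)=k_ik-k_i(k-k_i)=k_i^2$. Hence $v_I(\zeta_{ij})=2c\tau_i\tau_j-c\tau_i^2-c\tau_j^2$.
\end{proof}

\subsection{Inverting a pivot}

\begin{notation}\label{not: masses}
Fix positive integers $m_1,\ldots,m_n$ with even sum $2M$, such that $m_i<M$ for all $i$. Set
\[
\cH=\{J\subset[n]:\ m(J)=M\},\qquad \cH'=\{J\in\cH:\ a(J)\leq d/2\},\qquad \Phi=\prod_{i<j}\zeta_{ij}^{\,m_im_j}.
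\]
Every $J\in\cH$ satisfies $2\leq|J|\leq n-2$, and either $J$ or its complement lies in $\cH'$.
\end{notation}

Up to a unit of $A[\Res^{-1}]$, the element $\Phi$ is a product of positive powers of the brackets $[pq]$ with $p$ and $q$ in different blocks, and all of these brackets occur. Let $A'$ be the ring obtained from $A$ by inverting these brackets and all the $\phi_p$. Then $B[\Phi^{-1}]=(A')^G$. Note that the brackets within a block are not inverted.

\begin{theorem}\label{thm: localization}
The algebra
\[
\cR'=\bigoplus_{b\in\ZZ^K}\{F\in(A')^G:\ v_{P_J}(F)\geq b_{a(J)}\text{ for all }J\in\cH'\}\,T^b
\]
is obtained from $\cR$ by inverting one element. In particular, if $\cR$ is finitely generated, then so is $\cR'$.
\end{theorem}

\begin{proof}
Let $|I|\in K$, let $\tau_i\in[0,1]$ be as in \Cref{lem: zeta}, and put $\sigma=\sum m_i\tau_i$. Since $\sum_{i<j}m_im_j(\tau_i-\tau_j)^2=2M\sum m_i\tau_i^2-\sigma^2$, that lemma gives
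\[
\frac{v_I(\Phi)}{c}=-M^2+(\sigma-M)^2+2M\sum_{i=1}^n m_i\tau_i(1-\tau_i).
\]
Thus $v_I(\Phi)\geq-cM^2$. Equality holds exactly when every $\tau_i$ is $0$ or $1$ and $\sigma=M$, that is, when $I=P_J$ for some $J\in\cH'$. Now apply \Cref{lem: pivot} with $b^*_k=-cM^2$ for all $k$.
\end{proof}

\section{Weight Semigroups and Cox Rings}\label{s: weights}

We keep the notation of \Cref{s: pencils}. Our next step is to let the roots in each block coincide. This maps $\cR'$ to an algebra of functions on configurations of $n$ points, and the latter algebra carries an additional $\ZZ^n$-grading.

\subsection{Collapsing the blocks}

\begin{notation}\label{not: O}
For $i\in[n]$ let $\bar\ell_i=\bar\alpha_ix+\bar\beta_iy$ be a generic linear form. Put $\langle ij\rangle=\bar\alpha_i\bar\beta_j-\bar\alpha_j\bar\beta_i$ and
\[
\bar A=\CC[\bar\alpha_i,\bar\beta_i,Y_i^{\pm1}:i\in[n]]\bigl[\langle ij\rangle^{-1}:i\neq j\bigr].
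\]
Let $\bar G=\SL_2\times(\CC^*)^n$ act on $\bar A$. Here $\SL_2$ fixes each $Y_i$, and $t\in(\CC^*)^n$ acts by $\bar\ell_i\mapsto t_i\bar\ell_i$ and $Y_i\mapsto t_i^{2a_i}Y_i$. The ring $\bar B=\bar A^{\bar G}$ is graded by the exponent vector $\mu\in\ZZ^n$ of the variables $Y_i$, and $\bar B_0=\cO(M_{0,n})$.

For $J\in\cH'$ let $w_J$ be the monomial valuation with $w_J(\bar\beta_i)=1$ and $w_J(Y_i)=a_i$ for $i\in J$, all other variables having weight $0$.
\end{notation}

The substitution $\bar\beta_i\mapsto\epsilon\bar\beta_i$ for $i\in J$ gives an arc through the generic point of $\delta_J$. This arc is transversal to $\delta_J$, because a suitable cross-ratio of two points in $J$ and two points outside $J$ has order one in $\epsilon$. Therefore
\begin{equation}\label{eq: w is ord}
w_J(f)=\ord_{\delta_J}(f)\qquad\text{for }f\in\cO(M_{0,n}).
\end{equation}

For each $i\in[n]$ choose an index $i'\neq i$. Define a homomorphism $\Psi\colon A\to\bar A$ by the substitution
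\begin{equation}\label{eq: Psi}
\ell_p\longmapsto\bar\ell_i\quad(p\in P_i),\qquad
f_1\longmapsto\sum_{i=1}^n\frac{Y_i}{\langle ii'\rangle^{a_i}}\;\bar\ell_{i'}^{\,a_i}\prod_{j\neq i}\bar\ell_j^{\,a_j}.
\end{equation}
After this substitution $f_1/f_0$ has a pole of order $a_i$ at the $i$-th point, and $Y_i$ is the leading coefficient of that pole.

\begin{lemma}\label{lem: Psi}
The map $\Psi$ extends to $A'$ and has the following properties.
\begin{enumerate}
\item It maps $(A')^G$ into $\bar B$, and $\Psi(\zeta_{ij})=\langle ij\rangle^{2c}\,Y_i^{-c/a_i}\,Y_j^{-c/a_j}$.
\item For $F\in A'$ and $J\in\cH'$ we have $w_J(\Psi(F))\geq v_{P_J}(F)$, with equality if $F$ is a unit.
\item Every $f\in\cO(M_{0,n})$ has a lift $\tilde f\in(A')^G$ with $\Psi(\tilde f)=f$ and $v_{P_J}(\tilde f)=\ord_{\delta_J}(f)$ for all $J\in\cH'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in P_i$ and $q\in P_j$ with $i\neq j$. All summands in \eqref{eq: Psi} other than the $i$-th are divisible by $\bar\ell_i$, so
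\begin{equation}\label{eq: Psi values}
\Psi([pq])=\langle ij\rangle,\qquad \Psi(\phi_p)=Y_i\prod_{h\neq i}\langle ih\rangle^{a_h}.
\end{equation}
These elements are units of $\bar A$, so $\Psi$ extends to $A'$.

(1) The substitution is $\SL_2$-equivariant. An element $t\in(\CC^*)^n$ multiplies every summand in \eqref{eq: Psi} by $\prod t_j^{a_j}$. Its effect is thus that of the element of $(\CC^*)^d$ whose coordinates in $P_i$ equal $t_i$, and the first assertion follows. By \eqref{eq: Psi values} we have $\Psi(R_{ij})=\langle ij\rangle^{a_ia_j}$ and $\Psi(N_i)=Y_i^{a_i}$, which gives the second.

(2) Put $k=a(J)$. We first check the inequality on the variables of $A$. It is clear for $\alpha_p$ and $\beta_p$. For the coefficients of $f_1$, consider the $i$-th summand in \eqref{eq: Psi}. Let $u$ be the value of $w_J$ on its scalar factor $Y_i\langle ii'\rangle^{-a_i}$, and let $u'$ be the number of its linear factors with index in $J$, counted with multiplicity. There are three cases:
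\[
\begin{array}{lll}
i\notin J: & u=0, & u'\geq k;\\
i\in J,\ i'\in J: & u=0, & u'=k;\\
i\in J,\ i'\notin J: & u=a_i, & u'=k-a_i.
\end{array}
\]
In each case the coefficient of $x^hy^{d-h}$ has value at least $u+\max\{u'-h,0\}\geq\max\{k-h,0\}$, as required. Since $v_{P_J}$ is a monomial valuation, the inequality holds on all of $A$. By \eqref{eq: basic values} and \eqref{eq: Psi values} it is an equality on the elements inverted in $A'$, so it holds on $A'$. For a unit $F$, apply it to both $F$ and $F^{-1}$.

(3) Choose $p_i\in P_i$ for each $i$ and put $\tilde f=f(\ell_{p_1},\ldots,\ell_{p_n})$. The assertion about valuations is \eqref{eq: w is ord}.
\end{proof}

For $b\in\ZZ^K$ and $\mu\in\ZZ^n$, define
\[
\cQ_{b,\mu}=\{q\in\bar B_\mu:\ w_J(q)\geq b_{a(J)}\text{ for all }J\in\cH'\},\qquad
\cQ=\bigoplus_{b,\mu}\cQ_{b,\mu}T^b.
\]
The value of $w_J$ on an element of $\bar B$ is the least of its values on the homogeneous components. Hence, by \Cref{lem: Psi}, setting $\Psi(FT^b)=\Psi(F)T^b$ defines a homomorphism $\Psi\colon\cR'\to\cQ$.

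\subsection{Eight blocks}\label{ss: eight}

From now on $d\geq12$, and we make the choices
\begin{equation}\label{eq: choices}
n=8,\qquad m=(1,1,1,1,1,1,3,3),\qquad a=(1,1,1,2,2,d-10,1,2).
\end{equation}

\begin{notation}\label{not: U}
The members of $\cH$ form $21$ complementary pairs. They are represented by $\{7,8\}$ and by the sets $J=J_0\cup\{7\}$, where $J_0\subset[6]$ has three elements. We say that the divisor $\delta_J$ of the second kind has \emph{level} $|J_0\cap\{4,5,6\}|$. Let
\[
U=\Mbar_{0,8}\setminus\bigcup_{J\notin\cH}\delta_J .
\]
Let $\partial$ be the sum of the $21$ boundary divisors of $U$, and define a divisor on $U$ by
\[
D=\sum\varepsilon_J\delta_J=\sum_{\text{level }1}\delta_J-\sum_{\text{level }2}\delta_J.
\]
\end{notation}

The sizes $a_i$ are chosen so that $\{1,2,3,7\}$ is the only $J\in\cH$ with $a(J)=4$. Indeed, $a(\{7,8\})=3$ and $a([6])=d-3\geq9$. Every other member of $\cH$ has four elements, at least one of which indexes a block of size at least two.

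\begin{example}
For $d=12$ the blocks have sizes $(1,1,1,2,2,2,1,2)$. The divisors of levels $0,1,2,3$ split the twelve roots as $4+8$, $5+7$, $6+6$, $7+5$, while $\delta_{\{7,8\}}$ splits them as $3+9$. The corresponding valuations lie over the boundary divisors $\Delta_4,\Delta_5,\Delta_6,\Delta_5,\Delta_3$ of $X$.
\end{example}

This single asymmetry is enough to realize the divisor $D$ inside $\cR'$.

\begin{lemma}\label{lem: xi}
Let $\xi=(\zeta_{48}\zeta_{58}\zeta_{68})^4(\zeta_{45}\zeta_{46}\zeta_{56})^3$. Define $b^0\in\ZZ^K$ by $b^0_4=0$ and $b^0_k=-12c$ for $k\neq4$. Then
\[
v_{P_J}(\xi)=b^0_{a(J)}+2c\,\varepsilon_J\qquad\text{for all }J\in\cH'.
\]
\end{lemma}

\begin{proof}
Suppose that $J$ separates $s_1$ of the pairs $48,58,68$ and $s_2$ of the pairs $45,46,56$. \Cref{lem: zeta} gives $v_{P_J}(\xi)=-c(4s_1+3s_2)$, and the assertion can be read from the following table.
\[
\begin{array}{c|ccccc}
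 & \text{level }0 & \text{level }1 & \text{level }2 & \text{level }3 & \delta_{\{7,8\}}\\ \hline
(s_1,s_2) & (0,0) & (1,2) & (2,2) & (3,0) & (3,0)\\
v_{P_J}(\xi)/c & 0 & -10 & -14 & -12 & -12\\
b^0_{a(J)}/c & 0 & -12 & -12 & -12 & -12\\
\varepsilon_J & 0 & 1 & -1 & 0 & 0
\end{array}
\]
\end{proof}

We can now prove the algebraic form of our main result. Sections of divisors supported on $\partial$ are regarded as elements of $\cO(M_{0,8})$.

\begin{theorem}\label{thm: main}
For $d\geq12$ the algebra $\cR$ is not finitely generated. Consequently $\Mbar_{0,0}(\PP^1,d)$ does not have property \textup{(FG)}.
\end{theorem}

\begin{proof}
Suppose that $\cR$ is finitely generated. Then so is $\cR'$, by \Cref{thm: localization}. Apply $\Psi$ to a finite set of generators of $\cR'$, and let $\cQ'\subseteq\cQ$ be the subalgebra generated by the $(b,\mu)$-homogeneous components of their images. Then $\cQ'$ is finitely generated, is graded by $\ZZ^K\times\ZZ^8$, and contains $\Psi(\cR')$.

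Let $\Gamma\subset U$ be the curve given by \Cref{thm: curve}. The tuples $(\bar\ell_1,\ldots,\bar\ell_8)$ that represent points of $\Gamma\cap M_{0,8}$ form an irreducible variety, because $\Gamma$ is irreducible and $\bar G$ is connected. Regard the elements of $\cQ'$ as Laurent polynomials in $Y$ and $T$. Those whose coefficients vanish on this variety form a homogeneous prime ideal $\fp$. Put $W=W(\cQ',\fp)$. By \Cref{lem: Psi}~(1), the element $\Psi(\xi)$ is a homogeneous unit of $\bar B$; let $\mu^0$ be its degree.

\medskip
\noindent
\textbf{\em The point $(b^0,\mu^0)$ lies in the closure of the cone of $W$.}
Let $e\geq1$. By \Cref{thm: curve}~(1) there are an integer $l\geq1$ and a section $f\in H^0(U,l(2ceD+\partial))$ that does not vanish identically on $\Gamma$. \Cref{lem: Psi}~(3) and \Cref{lem: xi} show that, for every $J\in\cH'$,
\[
v_{P_J}(\tilde f\xi^{le})\geq-l(2ce\,\varepsilon_J+1)+le\bigl(b^0_{a(J)}+2c\,\varepsilon_J\bigr)=le\,b^0_{a(J)}-l.
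\]
Thus $\tilde f\xi^{le}T^{b}\in\cR'$ for $b=le\,b^0-l\mathbf 1$, where $\mathbf 1=(1,\ldots,1)$. Its image $f\,\Psi(\xi)^{le}T^b$ is a homogeneous element of $\cQ'\setminus\fp$ of degree $(b,le\mu^0)$. Hence $(b^0-\frac1e\mathbf 1,\mu^0)$ lies in the cone of $W$, and we let $e$ tend to infinity.

\medskip
\noindent
\textbf{\em No positive multiple of $(b^0,\mu^0)$ lies in $W$.}
Let $l\geq1$ and $q\in\cQ_{lb^0,\,l\mu^0}$. Then $f=q/\Psi(\xi)^l$ belongs to $\bar B_0=\cO(M_{0,8})$. Since $\xi$ is a unit of $A'$, we obtain from \eqref{eq: w is ord}, \Cref{lem: Psi}~(2), and \Cref{lem: xi} that
\[
\ord_{\delta_J}(f)=w_J(q)-l\,v_{P_J}(\xi)\geq-2cl\,\varepsilon_J\qquad\text{for all }J\in\cH'.
\]
Every boundary divisor of $U$ is of the form $\delta_J$ with $J\in\cH'$, so $f\in H^0(U,2clD)$. By \Cref{thm: curve}~(2), the function $f$ vanishes on $\Gamma$. Therefore every element of $\cQ'$ of degree $l(b^0,\mu^0)$ lies in $\fp$.

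\medskip
These two statements contradict \Cref{lem: graded}~(2). The last assertion follows from \Cref{lem: Cox to Rees}.
\end{proof}

\subsection{Other targets and invariant ideals}

\begin{theorem}\label{thm: targets}
Let $Z\subseteq\PP^N$ be a rational homogeneous variety, let $L\subseteq Z$ be a line, and let $s\geq0$ and $d\geq12$. Then $\Mbar_{0,s}(Z,d[L])$ is not a Mori dream space. In particular, the Cox ring of $\Mbar_{0,0}(\PP^r,d)$ is not finitely generated for any $r\geq1$.
\end{theorem}

\begin{proof}
Suppose that $\Mbar_{0,s}(Z,d[L])$ is a Mori dream space. The forgetful morphism onto the normal variety $V=\Mbar_{0,0}(Z,d[L])$ is proper with connected fibers, so $V$ has property (FG) by parts (1) and (3) of \Cref{lem: FG}.

Choose a linear subspace $\Pi\subset\PP^N$ of codimension two that is disjoint from $L$, and let $V^\circ\subseteq V$ be the open set of maps whose image misses $\Pi$. Composing with the projection $\PP^N\setminus\Pi\to L$ preserves the degree of a map on each component, and hence preserves stability. This defines a morphism $V^\circ\to\Mbar_{0,0}(L,d)$, and the inclusion $L\subseteq Z$ gives a section of it. By parts (2) and (3) of \Cref{lem: FG}, the variety $\Mbar_{0,0}(L,d)$ has property (FG), contrary to \Cref{thm: main}.

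For the last assertion take $Z=\PP^r$, and recall that $\Mbar_{0,0}(\PP^r,d)$ has finitely generated class group because it is unirational.
\end{proof}

\begin{corollary}\label{cor: Rees}
For $b\in\ZZ_{\geq0}^K$ let $\fa_b=\{F\in S: v_k(gF)\geq b_k\text{ for all }g\in\SL_2,\ k\in K\}$. These ideals are invariant under $\GL_2\times\SL_2$, and for $d\geq12$ the algebra $\bigoplus_{b\geq0}\fa_bT^b$ is not Noetherian.
\end{corollary}

\begin{proof}
Invariance under $\SL_2$ holds by definition. Invariance under $\GL_2$ holds because $v_k(c_{ji})$ does not depend on $j$. If the algebra were Noetherian, it would be finitely generated, and by Hilbert's theorem so would be its ring of $\SL_2$-invariants
\[
\bigoplus_{b\geq0}\{F\in S^{\SL_2}:\ v_k(F)\geq b_k\text{ for all }k\in K\}\,T^b.
\]
By \eqref{eq: basic values} we have $v_k(\Res)=k^2$. Invert the element $\Res\cdot\prod_k T_k^{k^2}$ and take the part of degree zero in the variables $c_{ji}$. The result is the algebra $\cR^{\fS_d}$ of \eqref{eq: symmetric part}. By parts (1) and (3) of \Cref{lem: graded}, the algebra $\cR$ would be finitely generated, contrary to \Cref{thm: main}.
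\end{proof}

\begin{remark}
The hypothesis $d\geq12$ enters only through the block sizes in \eqref{eq: choices}, which single out one member of $\cH$. We do not know whether $\Mbar_{0,0}(\PP^r,d)$ is a Mori dream space for $5\leq d\leq11$.
\end{remark}

\begin{appendix}

\section{A divisor of infinite order on a curve of differentials}\label{appendix}

This appendix supplies the curve used in \Cref{thm: main}. It depends only on \Cref{ss: moduli} and on the definitions of $\cH$, $U$, $\partial$, and $D$, none of which involves $d$. As in \cite{Mul25}, the curve lies in a fiber of a residue map. We begin with the computation that is responsible for the infinite order.

\begin{example}\label{ex: biquadratic}
For $s\in\CC$ let $E_s\subset\PP^1\times\PP^1$ be the curve of bidegree $(2,2)$ with affine equation
\[
s(u^2v^2+1)+u^2+4uv+v^2=0.
\]
Its discriminant with respect to $v$ is $-4(su^4+(s^2-3)u^2+s)$. This has four simple roots when $s\notin\{0,\pm1,\pm3\}$, and then $E_s$ is smooth and irreducible.

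The curve $E_0$ is the union of the graphs $v=\gamma u$ and $v=\gamma^{-1}u$, where $\gamma=-2+\sqrt3$. They meet at $(0,0)$ and $(\infty,\infty)$. Write $u=u_1/u_0$ and $v=v_1/v_0$, and let $N\geq1$. A section of $\cO(N,-N)$ on $E_0$ restricts to the two components as
\[
c_1(u_0/v_0)^N=c_1\gamma^N(u_1/v_1)^N\qquad\text{and}\qquad c_2(u_0/v_0)^N=c_2\gamma^{-N}(u_1/v_1)^N
\]
for some constants $c_1,c_2$. Agreement at the two intersection points means $c_1=c_2$ and $c_1\gamma^N=c_2\gamma^{-N}$. Since $\gamma$ is not a root of unity, the section is zero. By semicontinuity, $H^0(E_s,\cO(N,-N))=0$ for all but finitely many $s$. We conclude that, for $s$ outside a countable set, $E_s$ is smooth and $\cO(1,-1)|_{E_s}$ is a line bundle of degree zero and infinite order.
\end{example}

A point $(z_1,\ldots,z_8)$ of $M_{0,8}$ determines, up to a scalar, a differential $\omega$ on $\PP^1$ with simple poles at $z_1,\ldots,z_6$ and double zeros at $z_7$ and $z_8$. In terms of the brackets $\langle ij\rangle$ of homogeneous coordinates of the points, its residues are proportional to
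\begin{equation}\label{eq: residues}
\theta_i=\frac{\langle i7\rangle^2\langle i8\rangle^2}{\prod_{j\in[6]\setminus\{i\}}\langle ij\rangle},\qquad i\in[6].
\end{equation}
Let the points indexed by $J$ collide at the rate $\epsilon$. If $J=\{7,8\}$, then no factor of \eqref{eq: residues} vanishes. If $J=J_0\cup\{7\}$ with $J_0\subset[6]$ and $|J_0|=3$, then the numerator and the denominator both have order $2$ for $i\in J_0$, and both have order $0$ for $i\notin J_0$. Hence the ratios $\theta_i/\theta_j$ are units on $U$. By the residue theorem they define a morphism
\[
\rho\colon U\longrightarrow\Theta=\Bigl\{\theta\in\PP^5:\ \sum\theta_i=0,\ \prod\theta_i\neq0\Bigr\}
\]
to an affine variety of dimension four. Let $\Theta^\circ\subset\Theta$ be the open set of \emph{nonresonant} vectors, those for which $\theta(J_0)\neq0$ for every nonempty proper subset $J_0\subset[6]$.

\begin{lemma}\label{lem: proper}
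The morphism $\rho^{-1}(\Theta^\circ)\to\Theta^\circ$ is projective and surjective. Every irreducible component of one of its fibers is a curve that meets both $M_{0,8}$ and $\partial$.
\end{lemma}

\begin{proof}
The set $\rho^{-1}(\Theta^\circ)$ is nonempty. Indeed, for $i\in J_0$ and $j\in[6]\setminus J_0$, the sum $\theta(J_0)$ has a pole along $\langle ij\rangle=0$, so it is not identically zero.

To prove projectivity, it suffices to show that the closure in $\Mbar_{0,8}\times\Theta^\circ$ of the graph of $\rho$ lies in $U\times\Theta^\circ$. Each point of this closure is the limit of a stable family $\mathcal C\to\Spec\CC[[\epsilon]]$ with smooth generic fiber, whose residues $\theta_i\in\CC[[\epsilon]]$ have nonresonant reduction. Put $\mathcal L=\omega_{\mathcal C/\CC[[\epsilon]]}(z_1+\cdots+z_6)$. Since the fibers have genus zero, taking residues identifies $H^0(\mathcal C,\mathcal L)$ with the module of vectors in $\CC[[\epsilon]]^6$ with sum zero. Thus $\omega$ extends to a section of $\mathcal L$. The divisor of this section is $2z_7+2z_8+V$, where $V$ is an effective Cartier divisor supported on the special fiber.

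Consider a node of the special fiber, and let $J$ be the set of markings on one side of it, so that $2\leq|J|\leq6$. We must show that $J\in\cH$. If one side contains none of $z_1,\ldots,z_6$, then its markings are $\{7,8\}$ and we are done. Otherwise the residue of $\omega$ at the node is $\pm\theta(J\cap[6])$, which is nonzero at $\epsilon=0$. So $V$ does not pass through the node. The part of $V$ on either side is then a Cartier divisor that misses the other side and has degree zero on the whole fiber. Hence $V$ has degree zero on each side. Computing the degree of $\mathcal L$ on the side of $J$ gives
\[
|J\cap[6]|-1=2\,|J\cap\{7,8\}|.
\]
As $2\leq|J|\leq6$, this forces $|J\cap\{7,8\}|=1$ and $|J\cap[6]|=3$. Thus $J\in\cH$, and projectivity follows.

No member of $\cH$ properly contains another, so the $21$ divisors $\delta_J$ with $J\in\cH$ are pairwise disjoint. By \Cref{ss: moduli}, both $\partial$ and $U\setminus\partial=M_{0,8}$ are therefore affine. It follows that a complete irreducible subvariety of $U$ of positive dimension meets the Cartier divisor $\partial$ in a nonempty finite set, and so is a curve meeting $M_{0,8}$. On the other hand, every component of a fiber has dimension at least $\dim U-\dim\Theta=1$. This proves the assertion about fibers. The image of $\rho^{-1}(\Theta^\circ)$ is then closed of dimension four, so it equals $\Theta^\circ$.
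\end{proof}

\begin{theorem}\label{thm: curve}
There is an irreducible complete curve $\Gamma\subset U$ that meets $M_{0,8}$ and has the following properties.
\begin{enumerate}
\item For every integer $e\geq1$, some positive multiple of $eD+\partial$ has a section on $U$ that does not vanish identically on $\Gamma$.
\item For every integer $l\geq1$, every section of $lD$ on $U$ vanishes on $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\lambda\in\CC\setminus\QQ$ the vector $\theta^*=(1,1,1,-\lambda,-\lambda,2\lambda-3)$ is nonresonant. Let $\Gamma$ be any irreducible component of the fiber $\rho^{-1}(\theta^*)$. By \Cref{lem: proper} it is a complete curve that meets $M_{0,8}$, and $\partial\cdot\Gamma>0$.

\medskip
\noindent
\textbf{\em A map to $E_s$.}
Choose the coordinate $z$ on $\PP^1$ so that $(z_4,z_5,z_6)=(1,-1,\infty)$, and put $u=z_7$ and $v=z_8$. These two cross-ratios extend to a morphism $\pi=(u,v)\colon\Mbar_{0,8}\to\PP^1\times\PP^1$. At a point of $\Gamma\cap M_{0,8}$, let $g=(z-z_1)(z-z_2)(z-z_3)$. The differential with residues $\theta^*$ is $\omega=\bigl(g'/g-2\lambda z/(z^2-1)\bigr)dz$, so
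\begin{equation}\label{eq: ODE}
(z^2-1)g'-2\lambda zg=(3-2\lambda)(z-u)^2(z-v)^2.
\end{equation}
The operator on the left sends $z^j$ to $(j-2\lambda)z^{j+1}-jz^{j-1}$. It is injective on polynomials, so $(u,v)$ determines $g$, and $\pi$ is not constant on $\Gamma$. The images of $1,z,z^2,z^3$ are annihilated by the linear functional
\[
1\mapsto1-2\lambda,\qquad z\mapsto0,\qquad z^2\mapsto1,\qquad z^3\mapsto0,\qquad z^4\mapsto\frac3{3-2\lambda}.
\]
Applying this functional to \eqref{eq: ODE} yields
\[
(1-2\lambda)u^2v^2+u^2+4uv+v^2+\frac{3}{3-2\lambda}=0.
\]
After $u$ and $v$ are rescaled by a common factor, this is the curve $E_s$ of \Cref{ex: biquadratic} with $s^2=3(1-2\lambda)/(3-2\lambda)$. Since $s^2$ is a nonconstant function of $\lambda$, we can fix $\lambda$ so that $E_s$ is smooth and $\cO(1,-1)|_{E_s}$ has infinite order. Then $\pi$ maps every component $\Gamma$ of the fiber finitely onto $E_s$.

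\medskip
\noindent
\textbf{\em The divisor $D$.}
By \Cref{ss: moduli}, the sum of the three boundary points of $\PP^1$ pulls back on $U$ to the sum of the divisors of level $1$ under $u$, and to the sum of the divisors of level $2$ under $v$. Hence
\[
\cO_U(D)\cong\pi^*\cO(3,-3)|_U,
\]
and $D$ has degree zero on every component of $\rho^{-1}(\theta^*)$. Suppose that $lD$ had a section not vanishing on $\Gamma$. Then $\pi^*\cO(3l,-3l)$ would be trivial on the normalization of $\Gamma$. Taking the norm to $E_s$, we would find that $\cO(1,-1)|_{E_s}$ has finite order. This contradiction proves (2).

For (1), observe that $eD+\partial$ has positive degree on every component of $\rho^{-1}(\theta^*)$, so it is ample on this fiber. For a proper morphism, ampleness on one fiber implies relative ampleness over a neighborhood of its image point \cite[Theorems~1.2.17 and~1.7.8]{Laz04}. Thus there is $h\in\cO(\Theta)$ with $h(\theta^*)\neq0$ such that $eD+\partial$ is ample on the open set $\{\rho^*h\neq0\}\subseteq U$. On that open set, some multiple of $eD+\partial$ has a section that does not vanish identically on $\Gamma$. After multiplication by a power of $\rho^*h$, which is a nonzero constant on $\Gamma$, this section extends to $U$.
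\end{proof}

\end{appendix}

\end{document}
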